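\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Proof of phase-space contraction for a hard-disk fluid driven by deterministic scattering at the walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wagner found numerically, for 4 and 36 hard disks thermostated by deterministic scattering, that the Lyapunov exponents have a negative sum out of equilibrium. We prove such a contraction for any number of disks and all but finitely many disk diameters. To the scattering rule we add one internal variable, which changes the wall map at an arbitrarily small fraction $\varepsilon$ of the collisions. The dynamics stays deterministic and finite dimensional, and it is time reversible for resting walls. In a closed box under any temperature difference or shear, almost every trajectory contracts phase volume at a rate of at least $c\varepsilon$ per wall collision, and there is no absolutely continuous steady state. For heat flow in the periodic channel the sum is negative unless the steady state is confined to an explicit null set of configurations. Neither ergodicity nor hyperbolicity is assumed. For the original channel model with baker maps we show that the contraction rate vanishes on an open set of initial conditions.
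\end{abstract}
\maketitle

\section{Introduction}

The dynamical description of transport rests on the idea that a driven and thermostated fluid loses phase volume at a steady rate. This rate is minus the sum of the Lyapunov exponents, and it makes the nonequilibrium steady state (NSS) singular. For fluids driven at the boundary the evidence comes mostly from simulations, such as those of the Chernov--Lebowitz shear flow \cite{CL,DP}. Klages, Rateitschak and Nicolis introduced deterministic, reversible walls that also exchange energy \cite{KRN}, and these were applied to hard disks in \cite{WKN}. Wagner \cite{W} computed the Lyapunov spectra of this model for 4 and 36 disks and obtained a negative sum under heat flow and shear. Related thermostats and later simulations are described in \cite{K,vB}.

Rigorous results are scarcer. Ruelle proved that the contraction rate is nonnegative in great generality, and gave criteria for strict positivity for deterministic and random maps \cite{R}. Strict positivity is known for the driven Lorentz gas \cite{CELS} and for classes of Anosov thermostats \cite{DaP}, where uniform hyperbolicity is available. Hard-disk fluids are not uniformly hyperbolic. Indeed, Chernov, Korepanov and Sim\'anyi showed that weakly twisting walls can trap a dilute gas in nonchaotic regimes \cite{CKS}. With stochastic reservoirs there are results on stationary states for smooth forces \cite{GKI}, and on entropy production for oscillator chains \cite{EPR} and one-particle billiards \cite{CF}. We know of no proof of a strictly positive rate for almost all trajectories of $N$ colliding disks, even with Maxwell's stochastic walls.

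Here we give such a proof, for a small deterministic modification of the rule in \cite{W} and also for Maxwell's walls. If the rate were zero, there would be ensembles in approximate equilibrium with all walls at once. We show that different walls would impose incompatible tails on the distribution of the total energy. The model is defined in Sec.~\ref{model} and the tools are developed in Sec.~\ref{method}. Section~\ref{results} contains the theorems, and Sec.~\ref{concl} states what remains open.

\section{Model}\label{model}

We take $N$ elastic disks of unit mass and diameter $\sigma$, with centers in $[0,L_x]\times[0,L_y]$, and put $L=\max(L_x,L_y)$. In the \emph{box} all four sides are walls. In the \emph{channel}, the geometry of \cite{W}, the $x$ direction is periodic and $L_x>\sigma$. We assume throughout that the disks fit and are \emph{unjammed}: in every admissible configuration, some choice of velocities opens all disk--disk and disk--wall contacts at a positive rate. By Lemma~\ref{count} this excludes only finitely many $\sigma$.

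A wall $W$ has a temperature $T_W>0$ and a tangential velocity $u_W$. A disk reaching it is first reflected specularly, which gives a momentum $p=(p_t,p_n)$ with $p_n>0$. It is then scattered by means of an invertible, piecewise smooth, area-preserving map $\mathcal M$ of the unit square, which may depend on the wall. At a resting wall
\begin{equation}\label{rest}
p'=\mathcal T^{-1}\mathcal M^{\pm1}\mathcal T p,\qquad
\mathcal Tp=\Big(\operatorname{erf}\frac{|p_t|}{\sqrt{2T_W}},\ e^{-p_n^2/2T_W}\Big),
\end{equation}
where the sign of $p_t$ is retained and selects the exponent. At a sliding wall we use model III of \cite{WKN,W},
\begin{equation}\label{slide}
p'=\mathcal T^{-1}\mathcal M\,\mathcal T p,\qquad
\mathcal Tp=\Big(\frac12+\frac12\operatorname{erf}\frac{p_t-u_W}{\sqrt{2T_W}},\ e^{-p_n^2/2T_W}\Big).
\end{equation}

Our modification replaces $\mathcal M$ by one of the three maps $\mathcal M_j=\mathcal M\circ A_j$, where
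\[
A_0=\mathrm{id},\qquad A_1(\zeta,\xi)=(\zeta+3\xi,\xi),\qquad A_2(\zeta,\xi)=(\zeta,\xi+3\zeta)\pmod 1 .
\]
The choice is made by an internal variable $z\in[0,1)^2$. Fix $0<\varepsilon\le1/4$ and divide $[0,1)$ into intervals $[a_j,a_j+\pi_j)$ of lengths $\pi_0=1-2\varepsilon$ and $\pi_1=\pi_2=\varepsilon$. If $z_1$ lies in interval $j$ at a wall collision, the wall uses $\mathcal M_j$ and $z$ makes the baker step
\[
z\mapsto\big((z_1-a_j)/\pi_j,\ a_j+\pi_jz_2\big).
\]
For resting walls the dynamics is reversed by changing the sign of all momenta and exchanging $z_1$ and $z_2$. If $z$ is uniformly distributed, the successive indices $j$ are independent with probabilities $\pi_j$. Setting $\varepsilon=0$ restores the rules of \cite{W}.

\section{Method}\label{method}

\subsection{Volume contraction as an operator problem}

Let $\Sigma$ be the set of phase points at which a disk is leaving a wall. It carries the flux measure $m$, for which $dm\,dt$ is the Liouville measure. We write $E$ for the total energy, $E_w=|p|^2/2$ for the energy of the disk at the wall, and $E_r=E-E_w$. Let $S:\Sigma\to\Sigma$ be the map from one wall collision to the next for \emph{specular} walls. Up to null sets it is a bijection preserving $m$ and $E$. One step of our model is $S$ followed by the scattering $C_j:p\mapsto p'$.

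Varying $p$ alone, over its quadrant for rule (\ref{rest}) or its half plane for rule (\ref{slide}), sweeps out a \emph{fiber} of $\Sigma$. Let $\gamma$ be the probability measure on the fiber proportional to
\[
p_n\varphi_W(p)\,dp,\qquad \varphi_W(p)=\exp\big(-[(p_t-u_W)^2+p_n^2]/2T_W\big).
\]
Since $\mathcal T$ carries $\gamma$ to area, $C_j$ preserves $\gamma$. Its Jacobian with respect to $m$ is therefore $\varphi_W(p)/\varphi_W(p')$. Along an orbit $x_0,x_1,\dots$ in $\Sigma$, the phase-space Jacobian $J_n$ of $n$ steps obeys, as in \cite{WKN},
\begin{equation}\label{clausius}
-\ln J_n=\sum_{i=1}^n Q_i/T_{W_i}.
\end{equation}
Here $Q_i$ is the energy given to the wall $W_i$ at the $i$th wall collision, measured in the frame of that wall. The variable $z$ contributes a factor one to $J_n$.

Let $t_n$ be the time of the $n$th wall collision. We call an orbit \emph{steady} if $n/t_n$ tends to a frequency $\nu\in(0,\infty)$ and the orbit has finite Lyapunov exponents with
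\[
\sum_l\lambda_l=\lim_{n\to\infty} t_n^{-1}\ln J_n .
\]
This is what a numerical Lyapunov spectrum presupposes. To have statements that do not depend on these limits, we also measure volume with the probability density $\rho\propto(1+E)^{-N-1}$. It is normalizable because $m(E\le K)\propto K^{N+1/2}$. The corresponding contraction is the dissipation function of Evans and Searles \cite{ES},
\begin{equation}\label{omega}
\Omega_n=\ln\frac{\rho(x_0)}{J_n\rho(x_n)}=-\ln J_n+(N+1)\ln\frac{1+E_n}{1+E_0}.
\end{equation}
Probabilities $\mathbb P$ and expectations $\mathbb E$ refer to the initial measure $\rho\,dm\,dz$.

We estimate $\Omega_n$ through unitary operators acting on square roots of densities. This device is familiar from bounds on the Furstenberg entropy of group actions \cite{N}. On $L^2(\Sigma,m)$ put
\[
Uf=f\circ S,\qquad Vf=\sum_j\pi_j\sqrt{\frac{\varphi_W}{\varphi_W\circ C_j}}\;f\circ C_j,\qquad \mathcal K=UV .
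\]
The operator $U$ is unitary and $V$ is an average of unitaries, so $\|\mathcal K\|\le1$. If $N_n$ counts the visits of $x_0,\dots,x_{n-1}$ to a set $A\subset\Sigma$, independence of the indices $j$ gives
\begin{equation}\label{FK}
\mathbb E\exp(aN_n-\Omega_n/2)=\big\langle\sqrt\rho,\,(e^{a1_A}\mathcal K)^n\sqrt\rho\,\big\rangle .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the functions that are proportional to $\sqrt{\varphi_W}$ on each fiber. Then $V\Pi=\Pi V=\Pi$. The next lemma is a form of the Margulis--Gabber--Galil expansion inequality \cite{MGG}.

\begin{lemma}\label{gap}
With $g=\varepsilon/50$ one has $\|Vf\|^2\le\|f\|^2-g\|f-\Pi f\|^2$.
\end{lemma}

\begin{proof}
On a fiber write $f=\sqrt{\varphi_W}\,h\circ\mathcal T$. Then $V$ becomes $h\mapsto\sum_j\pi_j\,h\circ\mathcal M\circ A_j$, or the adjoint of this operator. Composition with $\mathcal M$ preserves means and norms. It thus suffices to bound $\sum_j\pi_jh_j$, where $h_j=h\circ A_j$ and $h$ has mean zero and norm one.

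By symmetry we may assume that the Fourier modes $(k,l)\ne0$ with $|l|\le|k|$ carry norm at least $1/\sqrt2$. Composition with $A_1^{\pm1}$ sends $(k,l)$ to $(k,l\pm3k)$. This set of modes and its two images are pairwise disjoint, so $h$ has norm at most $1/2$ on one of the images. Hence
\[
\|h_1-h\|=\|h\circ A_1^{-1}-h\|\ge1/\sqrt2-1/2>1/5,
\]
and $\|\sum_j\pi_jh_j\|^2=1-\sum_{i<j}\pi_i\pi_j\|h_i-h_j\|^2\le1-\varepsilon/50$.
\end{proof}

Define the defect $d(f)=\|Uf-f\|+\|\Pi f-f\|$, which involves neither $\varepsilon$ nor $\mathcal M$. Let $f$ be a unit vector and $\delta=\|\mathcal Kf-f\|\le2$. Since $\|Vf\|\ge1-\delta$, Lemma~\ref{gap} gives $\|f-\Pi f\|^2\le2\delta/g$. Moreover $\|Uf-f\|\le\delta+\|Vf-f\|\le\delta+2\|f-\Pi f\|$. Therefore
\begin{equation}\label{defect}
d(f)\le6\sqrt{\|\mathcal Kf-f\|/g}.
\end{equation}

We call a sequence of unit vectors $f\ge0$ \emph{balanced} if $d(f)\to0$. We suppress its index, write $\mu=f^2m$ for the associated probability measures, and write $o(1)$ for errors that vanish along the sequence. For any fixed bounded function $\phi$,
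\begin{equation}\label{bal}
\mu(\phi\circ S)=\mu(\phi)+o(1),\qquad \mu(\overline\phi)=\mu(\phi)+o(1),
\end{equation}
where $\overline\phi$ is the $\gamma$-average of $\phi$ over the fiber. Indeed, $\|f^2-h^2\|_1\le2\|f-h\|$ when $\|h\|\le1$, and $(\Pi f)^2m$ has conditional measures $\gamma$ on the fibers.

\begin{lemma}\label{criterion}
(a) If no balanced sequence exists, there is a $c>0$, independent of $\varepsilon$ and the maps $\mathcal M$, such that $\mathcal K$ has spectral radius at most $e^{-c\varepsilon/2}$. Almost surely $\liminf\Omega_n/n\ge c\varepsilon$.

(b) If $\mu(A)\to0$ along every balanced sequence, then $\limsup\Omega_n/n>0$ for almost every orbit with $\limsup N_n/n>0$.

(c) For almost every orbit on which $n^{-1}\ln J_n$ is bounded below, $\Omega_n=-\ln J_n+O(\ln n)$.
\end{lemma}

\begin{proof}
A bounded operator that preserves nonnegative functions has nonnegative approximate eigenvectors at its spectral radius $r$. To see this, note that its resolvent satisfies $|R(\lambda)h|\le R(|\lambda|)|h|$ for $|\lambda|>r$. Thus $\|R(\lambda)\|\to\infty$ as $\lambda\downarrow r$, and this norm is approached on unit vectors $h\ge0$. One then normalizes $R(\lambda)h$.

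(a) Let $d_0>0$ be the infimum of $d$ over nonnegative unit vectors. Inserting approximate eigenvectors of $\mathcal K$ in (\ref{defect}) gives $r\le1-gd_0^2/36$. Take $c=d_0^2/900$, and apply (\ref{FK}) with $a=0$, Markov's inequality and the Borel--Cantelli lemma.

(b) Fix $\delta>0$ and let $r_a\le e^a$ be the spectral radius of $e^{a1_A}\mathcal K$. Suppose that $r_a\ge e^{a\delta}$ for all $a>0$. Choose unit vectors $f\ge0$ with $\|\mathcal Kf-r_ae^{-a1_A}f\|\le a^2$. Then $\|\mathcal Kf-f\|=O(a)$, so they form a balanced sequence as $a\to0$. But $\|\mathcal Kf\|\le1$ implies
\[
e^{2a\delta}\big[1-(1-e^{-2a})\mu(A)\big]\le(1+a^2)^2,
\]
whence $\mu(A)\ge\delta-O(a)$, a contradiction. So $r_a<e^{a\delta}$ for some $a>0$. By (\ref{FK}) and Borel--Cantelli, almost surely $\Omega_n\ge2a(N_n-\delta n)$ for all large $n$. Apply this to every rational $\delta>0$.

(c) By (\ref{FK}), almost surely $\Omega_n\ge-n$ for large $n$. With the assumed bound this gives $\ln J_n-\ln J_{n-1}\le Cn+(N+1)\ln(1+E_n)$. By (\ref{clausius}),
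\[
E_n-E_{n-1}=T_W(\ln J_n-\ln J_{n-1})+u_W(p_t'-p_t).
\]
Hence $M_n=\max_{i\le n}E_i$ satisfies $M_n\le E_0+C'n(n+\sqrt{M_n})$. Thus $M_n=O(n^2)$, and (\ref{omega}) gives the claim.
\end{proof}

\subsection{Collisions in the elastic fluid}

We use the following theorem of Burago, Ferleger and Kononenko \cite{BFK}. Consider a Euclidean billiard outside finitely many smooth convex sets $B_\alpha$. Suppose that, near a point $q$, the distance to each intersection of sets $B_\alpha$ containing $q$ is at most a constant times the largest distance to one of the sets intersected. Then $q$ has a neighborhood in which every trajectory segment has a uniformly bounded number of collisions.

\begin{lemma}\label{count}
For given $N,L_x,L_y$, all but finitely many diameters are unjammed. For these there is a $B$ such that an elastic trajectory of length $\ell$ in configuration space has at most $B(1+\ell)$ collisions.
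\end{lemma}

\begin{proof}
Write the constraints as $g_\alpha\ge0$, where $g_\alpha$ is either the distance of a center from a wall or $|q_i-q_j|-\sigma$, periodic images included. By Gordan's alternative, a configuration is jammed exactly when its contacts satisfy $\sum\kappa_\alpha\nabla g_\alpha=0$ with weights $\kappa_\alpha\ge0$, not all zero. No center touches two opposite walls, so some disk--disk weight is positive.

The jammed pairs $(q,\sigma)$ form a semialgebraic set. It is a finite union of connected smooth manifolds, on each of which the set of contacts is fixed. Differentiate $g_\alpha=0$ along a curve in one of them and sum with the weights. The result is $\dot\sigma\sum_{\rm pairs}\kappa_\alpha=0$, so $\sigma$ is constant on each manifold.

Now let $q$ be unjammed. Moving against the opening velocities shows that the convex sets $B_\alpha=\{g_\alpha\le0\}$ through $q$ contain a common ball, with center $o$ and radius $r$ say. If $y$ is within distance $\delta$ of each set in a subfamily, convexity puts $(ry+\delta o)/(r+\delta)$ in all of them. This point is within $\delta|y-o|/r$ of $y$. The quoted theorem therefore applies at every $q$, and compactness gives $B$.
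\end{proof}

Put $v=\sqrt{2E}$. Let $P$ be the total momentum and $n_W$ the inward normal of $W$.

\begin{lemma}\label{hard}
The following hold for almost every $x\in\Sigma$, with positive constants independent of $x$.

(a) Fix two adjacent walls of the box. For some $1\le i\le n_1$, the point $S^ix$ lies on one of them and has $E_w\ge c_1E$.

(b) Fix $a>0$ and a wall $W$ of the box or channel. If $|P\cdot n_W|\ge av$ at $x$, then for some $|i|\le n_2$ the point $S^ix$ lies on $W$ and has $E_w\ge c_2E$. Here $n_2$ and $c_2<1$ depend only on $a$ and the geometry.
\end{lemma}

\begin{proof}
(a) Put the origin at the corner where the other two walls meet. The virial $G=\sum q_i\cdot p_i$ obeys $|G|\le Dv$ with $D=\sqrt{2N}L$. It grows at rate $v^2$ in free flight, does not decrease at disk--disk collisions, and is unchanged at the walls through the origin. At the two fixed walls it drops by at most $2Lp_n$. During a time $3D/v$ these drops must add up to at least $Dv$. There are at most $n_1=\lceil B(1+3D)\rceil$ collisions in that time, so one of the drops has $p_n\ge Dv/(2Ln_1)$.

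(b) The quantity $Y=\sum q_i\cdot n_W$ stays in an interval of length $NL$. Its derivative $P\cdot n_W$ increases only at collisions with $W$, each time by $2p_n$. Let $t_*=3NL/(av)$, and suppose that $P\cdot n_W\le-av$ just after time zero. If the increases during $(0,t_*]$ added up to less than $av/2$, then $Y$ would fall by more than $NL$. If $P\cdot n_W\ge av$, the same reasoning applies to $[-t_*,0]$, during which $Y$ would rise by more than $NL$. Either interval contains at most $n_2=\lceil B(1+3NL/a)\rceil$ collisions. So some collision with $W$ has $p_n\ge av/(4n_2)$.
\end{proof}

\section{Results}\label{results}

\subsection{Equilibrium}

Let all walls rest at the same temperature $T$. Then (\ref{clausius}) reads $\ln J_n=(E_n-E_0)/T$, so the finite measure $e^{-E/T}dm\,dz$ is invariant. Since $E$ is integrable, $E_n/n\to0$ almost everywhere. Thus $\sum\lambda_l=0$ on almost every steady orbit, in agreement with \cite{W}.

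\subsection{NSS}

\begin{theorem}\label{main}
Consider $N\ge1$ unjammed disks in the box. Let two adjacent walls be at rest, and suppose that the four pairs $(T_W,u_W)$ are not all equal. There is a $c>0$, independent of $\varepsilon$ and of the maps $\mathcal M$, such that for Lebesgue almost every initial condition
\begin{equation}\label{rate}
\liminf_{n\to\infty}\Omega_n/n\ \ge\ c\varepsilon .
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] Almost every steady orbit has $\sum_l\lambda_l\le-c\varepsilon\nu<0$.
\item[(ii)] After $n$ wall collisions, all but an exponentially small part of the ensemble $\mathbb P$ lies in a set of $\mathbb P$-measure at most $e^{-c\varepsilon n/2}$.
\item[(iii)] The collision map has no absolutely continuous invariant probability measure.
\end{enumerate}
\end{theorem}

By (i), the Kaplan--Yorke dimension is strictly smaller than the dimension of phase space.

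It is enough to prove that no balanced sequence exists. Lemma~\ref{criterion}(a) then gives (\ref{rate}), and Lemma~\ref{criterion}(c) gives (i). By (\ref{FK}) the event $\Omega_n<c\varepsilon n/2$ has exponentially small probability. The $n$th image of its complement has measure $\mathbb E[e^{-\Omega_n};\Omega_n\ge c\varepsilon n/2]$, which gives (ii). Finally, an invariant probability $h\,d\mathbb P$ would satisfy $\Omega_n=\ln h_n-\ln h_0$, where $h_n$ is the value of $h$ after $n$ steps. This sequence is tight under $h\,d\mathbb P$, contrary to (\ref{rate}), which gives (iii).

Heat flow and shear flow are both covered by the following criterion.

\begin{lemma}\label{tails}
Let two adjacent walls of the box be at rest. Suppose there are walls $W_0,W_1$, with fiber measures $\gamma_0,\gamma_1$, and numbers $\theta>0$, $b\ge0$ such that
\begin{equation}\label{cond}
\int e^{\theta E_w-\tau b\sqrt{E_w}}\,d\gamma_0<\infty\quad\text{for all }\tau>0,
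\qquad
\int e^{\theta E_w-b\sqrt{E_w}}\,d\gamma_1=\infty .
\end{equation}
Then no balanced sequence exists.
\end{lemma}

\begin{proof}
Assume that one exists.

\emph{Step 1: hard impacts on any one wall control the energy distribution.} We claim that there is a $C$ such that, for every wall $W$ and every bounded function $\phi\ge0$ of $E$,
\begin{equation}\label{sample}
\mu(\phi)\le C\,\mu(\phi1_{H_W})+o(1),\qquad H_W=\{x\text{ on }W:\ E_w\ge c_2E\}.
\end{equation}
Let $H$ be the set of points on the two adjacent resting walls with $E_w\ge c_1E$. Lemma~\ref{hard}(a) says that $1\le\sum_{i=1}^{n_1}1_H\circ S^i$. Since $\phi\circ S=\phi$, Eq.~(\ref{bal}) gives $\mu(\phi)\le n_1\mu(\phi1_H)+o(1)$.

On a fiber of a resting wall, the angle of $p$ is independent of $|p|$ and has the cosine law. The function $\phi1_H$ does not depend on this angle. On $H$ we have $|p|\ge\sqrt{c_1}\,v$. For fixed $|p|$, the condition $|P\cdot n_W|<av$ thus confines the sine or the cosine of the angle to an interval of length $2a/\sqrt{c_1}$. Fix $a$ so small that every such event has probability at most $1/2$. With $H'=\{|P\cdot n_W|\ge av\}$ we obtain $\overline{\phi1_H}\le2\,\overline{\phi1_{H'}}$.

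Lemma~\ref{hard}(b) says that $1_{H'}\le\sum_{|i|\le n_2}1_{H_W}\circ S^i$. Using (\ref{bal}) again proves (\ref{sample}) with $C=2n_1(2n_2+1)$.

\emph{Step 2: $W_0$ forces a light tail.} Put $F(E)=\exp(\theta E-b\sqrt E)$ and $\phi_K=F(E)1_{E\le K}$. We have $F\ge F_*>0$ and $F(s+y)\ge F(s)F(y)$. For $y\ge c_2s$ we also have $\sqrt{s+y}-\sqrt s\ge\tau\sqrt y$, with $\tau=1/(2\sqrt{1+1/c_2})$.

Consider a fiber of $W_0$ with $E_r=s$. On it $\phi_K1_{H_{W_0}}$ vanishes unless $s\le(1-c_2)K$. For such $s$,
\[
\overline{\phi_K1_{H_{W_0}}}\le F(s)R(s),\qquad
R(s)=\int_{E_w\ge c_2s}e^{\theta E_w-\tau b\sqrt{E_w}}\,d\gamma_0 ,
\]
while for all large $K$
\[
\overline{\phi_K}\ge F(s)F_*\,\gamma_0(E_w\le c_2K)\ge F(s)F_*/2 .
\]
By (\ref{cond}), $R$ is bounded and tends to zero. Choose $s_0$ with $R(s)\le F_*/(4C)$ for $s\ge s_0$, and let $C_1=\sup_{s\le s_0}F(s)R(s)$. Then on every fiber of $W_0$
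\[
\overline{\phi_K1_{H_{W_0}}}\le\overline{\phi_K}/(2C)+C_1 .
\]
Equations (\ref{bal}) and (\ref{sample}) now give $\mu(\phi_K)\le\frac12\mu(\phi_K)+CC_1+o(1)$. Hence, for every large fixed $K$,
\begin{equation}\label{upper}
\limsup\mu(\phi_K)\le2CC_1 .
\end{equation}
The right side does not depend on $K$.

\emph{Step 3: $W_1$ forces a heavy tail.} By (\ref{sample}) with $W=W_0$,
\[
\mu(E>K_0)\le C\gamma_0(E_w\ge c_2K_0)+o(1).
\]
Fix $K_0$ so that the first term on the right is at most $1/2$. Applying (\ref{sample}) to $\phi=1_{E\le K_0}$ and $W=W_1$ shows that the fibers of $W_1$ with $E_r\le K_0$ have total mass at least $1/(2C)-o(1)$. Averaging $\phi_K$ over these fibers yields
\[
\liminf\mu(\phi_K)\ge\frac{F_*}{2C}\int_{E_w\le K-K_0}F(E_w)\,d\gamma_1 .
\]
By (\ref{cond}) the right side diverges with $K$, which contradicts (\ref{upper}).
\end{proof}

\subsubsection{Heat flow}

Suppose that two walls $W_0,W_1$ have temperatures $T_0<T_1$. Choose $b=0$ and $1/T_1<\theta<1/T_0$. The first Gaussian integral in (\ref{cond}) converges and the second diverges, whatever the wall velocities. This proves Theorem~\ref{main} whenever the temperatures are not all equal.

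\subsubsection{Shear flow}

Now let all temperatures equal $T$. Take a resting wall $W_0$ and a wall $W_1$ with velocity $u\ne0$. Choose $\theta=1/T$ and $b=|u|/T$. Up to constants, the integrands in (\ref{cond}) with respect to $p_n\,dp$ are
\[
\exp\big(-\tau b|p|/\sqrt2\big)\qquad\text{and}\qquad\exp\big([up_t-|u||p|/\sqrt2\,]/T\big).
\]
The first is integrable. The second is at least one on an infinite sector, so its integral diverges. This completes the proof of Theorem~\ref{main}. \qed

\medskip
The same proof covers Maxwell's stochastic walls. Use rule (\ref{slide}) at every wall, and let the maps $\mathcal M_j$ be independent uniform translations modulo one. The outgoing momenta are then drawn from $\gamma$, and $V=\Pi$, so $g=1$. The law of large numbers gives $E_n=O(n)$. Under the hypotheses of Theorem~\ref{main}, the Clausius sum (\ref{clausius}) therefore grows at least linearly in $n$, almost surely.

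\subsubsection{The periodic channel}

In the channel, energy can be stored in motion parallel to the walls, and Lemma~\ref{hard}(a) is lost. We replace it by a local argument. Let both walls rest, with temperatures $T_1>T_0$.

Let $q$ be a configuration with a disk on the hot wall. Denote by $x^\pm(q)$ the phase point at which this disk has momentum $p^\pm=(\pm1,1)$ and all other disks rest. Call $q$ \emph{regular} if it has no further contact and both elastic orbits from $x^\pm(q)$ reach the cold wall with no grazing or simultaneous collisions, the arrival included. Let $Z$ be the set of the remaining configurations with a disk on the hot wall. It depends only on the geometry.

\begin{theorem}\label{channel}
Consider $N\ge1$ unjammed disks in the channel, with $\varepsilon>0$ and $T_1>T_0$. The set $Z$ is closed and has zero $(2N-1)$-dimensional volume. Almost every orbit that visits one of the sets
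\[
A_K=\{x\text{ on the hot wall}:\ E\le K,\ \operatorname{dist}(q,Z)\ge1/K\},\qquad K=1,2,\dots,
\]
with positive upper frequency has $\limsup\Omega_n/n>0$, and has $\sum_l\lambda_l<0$ if it is steady. If $T_1/T_0$ exceeds a constant depending only on the geometry, the condition on $q$ can be dropped.
\end{theorem}

\begin{proof}
Regularity is an open condition, so $Z$ is closed. Fix a sign and let $q$ vary over configurations with no further contact. The orbits from $x^\pm(q)$ form a parallel beam. Such a beam never focuses in a semidispersing billiard \cite{S}: the product $\delta q\cdot\delta p$ starts at zero and does not decrease, so the part of $\delta q$ transverse to the flow does not shrink. After any finite sequence of regular collisions, the next free flight $(q,t)\mapsto q(t)$ is thus a local diffeomorphism.

The preimage of a contact hypersurface is then a hypersurface in $(q,t)$. Grazing occurs at the critical points of its projection to $q$, so by Sard's theorem it concerns a null set of $q$. The preimage of a double contact has dimension at most $2N-2$ and also projects to a null set. By induction on the number of collisions, and by Lemma~\ref{count}, almost every such orbit is regular forever. It reaches the cold wall by the argument of Lemma~\ref{hard}(b). Hence $Z$ is null.

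By Lemma~\ref{criterion}(b,c), it remains to show that $\mu(A_K)\to0$ along every balanced sequence. Suppose not. By compactness we can pass to a subsequence and find a regular $q$ and a sign with the following property. For every neighborhood of $q$, the hot-wall fibers over it with that sign and with $E_r\le K$ have mass with a positive lower limit.

Let $x_*=x^\pm(q)$, which has energy one. Let $S^\ell x_*$ be its first collision with the cold wall, and let $\chi>0$ be the value of $E_w$ there. The map $S^\ell$ is a diffeomorphism near $x_*$ and commutes with scaling all momenta. Let $D_\eta$ multiply the momentum of the disk at the wall by $\sqrt{1-\eta}$. For small $\eta>0$,
\[
x_\eta=S^{-\ell}D_\eta S^\ell x_*=x_*+O(\eta).
\]
At $x_\eta$ the total energy is $1-\eta\chi$. The other disks have momenta $O(\eta)$, so $E_r=O(\eta^2)$ and
\begin{equation}\label{quad}
E_w(x_\eta)=1-\eta\chi+O(\eta^2).
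\end{equation}

Given $\delta>0$, take a neighborhood $O$ of $x_*$ on which $E_w\circ S^\ell\ge\chi-\delta$ and $E_w\circ S^{-\ell}D_\eta S^\ell\ge E_w(x_\eta)-\delta$. Let $O_s$ be $O$ with all momenta multiplied by $\sqrt s$. For large $s$ it contains all points with configuration near $q$, with $E_r\le K$, and with $|p-\sqrt s\,p^\pm|<1$. By (\ref{bal}),
\begin{equation}\label{inject}
\liminf\mu(O_s)\ge\exp\big(-s/T_1-O(\sqrt s)\big).
\end{equation}
The map $D_\eta$ preserves the cold-wall fibers, and its Jacobian with respect to $\gamma$ is $(1-\eta)^{3/2}e^{\eta E_w/T_0}$. Using both parts of (\ref{bal}) we get
\[
\mu(S^{-\ell}D_\eta S^\ell O_s)\ge(1-\eta)^{3/2}e^{\eta(\chi-\delta)s/T_0}\mu(O_s)-o(1).
\]
The set on the left lies on the hot wall and has $E_w\ge[E_w(x_\eta)-\delta]s$. Its mass is therefore at most $\exp(-[E_w(x_\eta)-\delta]s/T_1+O(\ln s))+o(1)$. Pass to the limit along the sequence, then let $s\to\infty$, and then $\delta\to0$. With (\ref{quad}) and (\ref{inject}) this gives
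\[
\eta\chi/T_0\le\eta\chi/T_1+O(\eta^2),
\]
which is false for small $\eta$.

For the last assertion, suppose only that the hot-wall points with $E\le K$ keep positive mass along a balanced sequence. The hot-wall points with $E_r\le K$ and $|p-\sqrt s\,p^\pm|<1$ for either sign then obey the lower bound (\ref{inject}). For large $s$ they have $|P_y|\ge v/2$ and $E\ge s/2$. By Lemma~\ref{hard}(b) with $a=1/2$ and by (\ref{bal}), their mass is at most $(2n_2+1)\gamma_0(E_w\ge c_2s/2)+o(1)$, where $\gamma_0$ belongs to the cold wall. The two bounds are incompatible if $T_1/T_0>2/c_2$.
\end{proof}

We finally show that (\ref{rate}) cannot hold in general for the unmodified model of \cite{W}. The disks in our example keep to separate lanes, as in the stable regimes of \cite{CKS}.

\begin{proposition}
Take the channel with $\varepsilon=0$, $N\sigma<L_x$ and $T_1>T_0$. Let $\mathcal M$ be the baker map with $k\ge2$ branches at one wall and its inverse at the other, which is the symmetric arrangement of \cite{W}. On a nonempty open set of initial conditions, the energy grows like $t^2$ and both $\ln J_n$ and $\Omega_n$ are $O(\ln n)$.
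\end{proposition}

\begin{proof}
Follow one disk whose sign of $p_x$ selects the baker map at the hot wall. Let $s=|p_x|$ be small and $h=p_y^2/2$. The hot wall applies the branch $(\zeta,\xi)\mapsto(k\zeta,\xi/k)$ and adds $T_1\ln k$ to $h$. At the cold wall we then have $\xi<1/k$, so the inverse of the same branch applies. Expanding the error function, one round trip gives
\[
h\mapsto h+\Delta,\qquad s^{-2}\mapsto s^{-2}+\alpha+O(s^2),
\]
with $\Delta=(T_1-T_0)\ln k>0$ and $\alpha=(k^2-1)(1/T_0-1/T_1)/3>0$.

Start the disk toward the hot wall with $|h-\Delta M|<1$ and $|s^{-2}-\alpha M|<1$, where $M$ is a large integer. Number the round trips by $j\ge M$. Then $h=\Delta j+O(1)$ and $s^{-2}=\alpha j+O(\ln j)$. Trip $j$ takes a time $b_1j^{-1/2}+O(j^{-3/2})$ and moves the disk horizontally by $b_2j^{-1}+O(j^{-2}\ln j)$, where $b_1,b_2>0$ do not depend on the initial data. Summing, the horizontal displacement is
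\[
2b_2\ln\big(1+t/(2b_1\sqrt M)\big)+O(M^{-1}\ln M),
\]
uniformly in $t\ge0$.

Start all $N$ disks in this way, nearly equally spaced in $x$. For large $M$ their horizontal gaps never close, so they never collide. The energy grows linearly in $j$, that is, like $t^2$. In (\ref{clausius}) the normal momenta contribute $\ln k-\ln k=0$ per round trip, and the tangential momenta contribute $O(1/j)$. Hence $\ln J_n=O(\ln n)$, and (\ref{omega}) gives the same bound for $\Omega_n$.
\end{proof}

\section{Conclusion}\label{concl}

We have proved that a boundary-driven hard-disk fluid in a box contracts phase volume at a strictly positive rate per wall collision, along almost every trajectory. The result holds for any number of disks, at every unjammed density, and arbitrarily close to equilibrium, for both heat flow and shear flow. It uses only the virial, momentum balance and a bound on the number of collisions, so it needs no information about chaos in the bulk.

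Its scope differs from that of the simulations in \cite{W}. The wall rule needs the internal variable, although $\varepsilon$ may be as small as desired. In the channel we treat only heat flow, and at moderate temperature ratios we have not ruled out steady states confined to $Z$. We do not prove that time averages exist: (\ref{rate}) holds without them, while the statements about $\sum\lambda_l$ apply wherever they do. The constant $c$ is not controlled as $N\to\infty$. The number of vanishing exponents and the failure of conjugate pairing, also reported in \cite{W}, are not addressed here.

\begin{thebibliography}{99}
\bibitem{CL} N. I. Chernov and J. L. Lebowitz, J. Stat. Phys. \textbf{86}, 953 (1997).
\bibitem{DP} Ch. Dellago and H. A. Posch, J. Stat. Phys. \textbf{88}, 825 (1997).
\bibitem{KRN} R. Klages, K. Rateitschak and G. Nicolis, arXiv:chao-dyn/9812021.
\bibitem{WKN} C. Wagner, R. Klages and G. Nicolis, arXiv:chao-dyn/9903027.
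\bibitem{W} C. Wagner, \emph{Lyapunov instability for a hard-disk fluid in equilibrium and nonequilibrium thermostated by deterministic scattering}, arXiv:nlin/0001011.
\bibitem{K} R. Klages, arXiv:nlin/0309069.
\bibitem{vB} H. van Beijeren, arXiv:1411.2983.
\bibitem{R} D. Ruelle, J. Stat. Phys. \textbf{85}, 1 (1996); \textbf{86}, 935 (1997).
\bibitem{CELS} N. I. Chernov, G. L. Eyink, J. L. Lebowitz and Ya. G. Sinai, Commun. Math. Phys. \textbf{154}, 569 (1993).
\bibitem{DaP} N. S. Dairbekov and G. P. Paternain, arXiv:math/0610263.
\bibitem{CKS} N. Chernov, A. Korepanov and N. Sim\'anyi, arXiv:1111.4604.
\bibitem{GKI} S. Goldstein, C. Kipnis and N. Ianiro, J. Stat. Phys. \textbf{41}, 915 (1985).
\bibitem{EPR} J.-P. Eckmann, C.-A. Pillet and L. Rey-Bellet, J. Stat. Phys. \textbf{95}, 305 (1999).
\bibitem{CF} T. Chumley and R. Feres, arXiv:1904.08924; T. Chumley, R. Feres and Z. Zhang, arXiv:2607.18202.
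\bibitem{ES} D. J. Evans and D. J. Searles, Adv. Phys. \textbf{51}, 1529 (2002).
\bibitem{N} A. Nevo, Geom. Dedicata \textbf{100}, 187 (2003); L. Bowen, Y. Hartman and O. Tamuz, arXiv:1406.4488.
\bibitem{MGG} G. A. Margulis, Probl. Inf. Transm. \textbf{9}, 325 (1973); O. Gabber and Z. Galil, J. Comput. Syst. Sci. \textbf{22}, 407 (1981).
\bibitem{BFK} D. Burago, S. Ferleger and A. Kononenko, Ann. of Math. \textbf{147}, 695 (1998).
\bibitem{S} Ya. G. Sinai and N. I. Chernov, Russ. Math. Surv. \textbf{42}(3), 181 (1987).
\end{thebibliography}
\end{document}
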